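\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\kod}{kod}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[On the Calabri--Ciliberto theorem for unions of lines]{On the Calabri--Ciliberto theorem for\\ Cremona contractible unions of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14H50, 14E07, 14N20.}
\keywords{Line arrangements, Cremona transformations, adjoint linear systems}

\begin{document}

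\begin{abstract}
We give a short, elementary proof of Calabri and Ciliberto's classification of the unions of $d\ge12$ lines which have vanishing adjoints, and of those which are Cremona contractible. It consists of a count of linear conditions, an explicit curve and an explicit birational map.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Cremona transformation} is a birational map of the complex projective plane $\PP^2$ to itself. A reduced plane curve $C$ is \emph{Cremona contractible}, or \emph{Cr-contractible}, if some Cremona transformation maps every component of $C$ to a point. The classical obstructions to this are the adjoint linear systems $\ad_m(C)$, $m\ge1$, whose definition is recalled in \S\ref{S:notation}. For irreducible curves there are no others (see \cite{CE,Fe,KM}):

\begin{theorem}[Castelnuovo--Enriques, Kumar--Murthy]\label{thm:irr}
For an irreducible plane curve $C$, Cr-contractibility is equivalent to the emptiness of all the systems $\ad_m(C)$, and also to that of $\ad_1(C)$ and $\ad_2(C)$ alone.
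\end{theorem}

Iitaka \cite{Ii} extended this to curves with two components, but it fails for reduced curves in general. A finer obstruction is the log Kodaira dimension $\kod(S,\tilde C)$, where $\tilde C$ is the strict transform of $C$ on a resolution $S\to\PP^2$. Calabri and Ciliberto raised the following question (see \cite[\S1]{CC}):

\begin{problem*}
Does $\kod(S,\tilde C)=-\infty$ characterize the Cr-contractible curves among all reduced plane curves?
\end{problem*}

They answered it for unions of at least twelve lines \cite[Theorems 1.5 and 4.14]{CC}:

\begin{theorem}[Calabri--Ciliberto]\label{thm:main}
Suppose that $C$ consists of $d\ge12$ distinct lines, and let $\mu$ be the largest multiplicity of a point of $C$.
\begin{enumerate}[(i)]
\item One has $\ad_m(C)=\emptyset$ for all $m\ge1$ if and only if $\mu\ge d-3$.
\item The following are equivalent: $(a)$ $C$ is Cr-contractible; $(b)$ $\kod(S,\tilde C)=-\infty$; $(c)$ $\mu\ge d-2$.
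\end{enumerate}
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem, including its precise form, which lists the possible singularities and asserts that the third log plurigenus is positive when $\mu=d-3$ (Theorem \ref{thm:precise}). The hard implication is that vanishing adjoints force $\mu\ge d-3$. It will follow from the estimate
\[
\dim\ad_2(C)\ \ge\ (d-12)+(\mu-5)(d-4-\mu),
\]
which takes a few lines to prove and accounts for the number $12$. The proof of the theorem uses only B\'ezout's theorem and textbook facts on blow-ups of surfaces.

In \S\ref{S:history} we compare the argument with earlier ones and say what it owes to them. Definitions and two standard lemmas occupy \S\ref{S:notation}, and the theorem is proved in \S\ref{S:proof}.

\section{A brief historical account}\label{S:history}

The first equivalence in Theorem \ref{thm:irr} was stated by Castelnuovo and Enriques \cite{CE} in 1900 and proved by Ferretti \cite{Fe} in 1902; the full story is told in \cite[\S2]{CC}. The classical method deduces from the vanishing of the adjoints that the three highest multiplicities of $C$ add up to more than its degree.

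The proof of Theorem \ref{thm:main} in \cite{CC}, the only earlier one known to us, starts in the same way. For a union of lines the sum is then $d+1$, $d+2$ or $d+3$. These cases are subdivided according to the parity of $d-\mu$ and to the position of the three points with respect to $C$. In each subcase the remaining singularities are bounded and an adjoint system of index about $(d-\mu)/2$ is examined. The resulting curves are then treated type by type. In the later paper \cite{CC2} the same authors contract connected curves of log Kodaira dimension $-\infty$ on rational surfaces. This does not contain Theorem \ref{thm:main}, where $\tilde C$ has $d$ connected components.

We replace the case analysis by a count of the conditions imposed on $\ad_2(C)$. This amounts to applying the Riemann--Roch theorem to $\tilde C+2K_S$, a device familiar from Castelnuovo's rationality criterion and its logarithmic versions; the general inequality is recorded in \cite[\S2]{CC2}. Our observation is that, together with the usual count of intersection points along the lines through one point, it settles the case $5\le\mu\le d-4$ at once. The case $\mu\le4$ is an instance of the classical remark, also used in \cite{CC}, that a curve with $\mu\le d/3$ has a non-empty adjoint system.

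Two further ideas come from \cite{CC}. The first is to look, when $\mu=d-3$, for a union of concurrent lines in $\ad_{2,3}(C)$; we give one formula valid for all configurations. The second is to use, when $\mu\ge d-2$, maps preserving the pencil of lines through the point of multiplicity $\mu$. Instead of arguing by induction, where one must make sure that contracted components do not reappear, we write down a single map. It incorporates the well-known way of contracting a cone by multiplying a coordinate by its equation (see, e.g., \cite[\S7]{BH}).

\section{Preliminaries and notation}\label{S:notation}

\subsection{Unions of lines}
From now on $C$ is a union of $d\ge2$ distinct lines. We denote by $\mu_Q$ the number of them passing through a point $Q$, and we fix a point $O$ where this number takes its maximum $\mu$. Sums over $Q$ run over singular points of $C$. Since two lines meet exactly once,
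\begin{align}
\sum_{Q\in L}(\mu_Q-1)&=d-1\quad\text{for each line $L\subset C$,}\label{eq:line}\\
\sum_Q\binom{\mu_Q}{2}&=\binom d2.\label{eq:pairs}
\end{align}
The \emph{type} of $C$ is the list $(d;\mu,\ldots)$ of its degree and of the multiplicities of its singular points, with exponents indicating repetitions.

\subsection{Adjoint linear systems}
A \emph{resolution} of $C$ is a birational morphism $f\colon S\to\PP^2$, with $S$ smooth and projective, such that the strict transform $\tilde C$ of $C$ is smooth. As in \cite{CC}, for $m\ge n\ge1$ we put
\[
\ad_{n,m}(C)=f_*|n\tilde C+mK_S|,\qquad \ad_m(C)=\ad_{1,m}(C).
\]
A system \emph{vanishes} if it is empty. The zero divisor counts as a curve of degree $0$.

\begin{lemma}\label{lem:plane}
For every resolution, $\ad_{n,m}(C)$ is the system of plane curves of degree $nd-3m$ having multiplicity at least $n\mu_Q-m$ at each singular point $Q$ of $C$.
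\end{lemma}

\begin{proof}
The blow-up of the singular points of $C$ is a resolution. If $H$ is the pull-back of a line and $E_Q$ is the exceptional curve over $Q$, then
\[
n\tilde C+mK_S\sim(nd-3m)H-\sum_Q(n\mu_Q-m)E_Q,
\]
which gives the assertion for this resolution. Any other is obtained from it by successive blow-ups of points \cite[V.5.3, V.5.4]{Ha}, at each of which the strict transform of $C$ has multiplicity $e\le1$. Such a blow-up, with exceptional curve $E$, replaces $n\tilde C+mK_S$ by its pull-back plus $(m-ne)E$. As $m-ne\ge0$, this only adds an exceptional fixed part.
\end{proof}

\subsection{Pairs}
The \emph{log plurigenera} of $(S,\tilde C)$ are the numbers
\[
P_m(S,\tilde C)=h^0\bigl(S,\cO_S(m\tilde C+mK_S)\bigr)=\dim\ad_{m,m}(C)+1,\qquad m\ge1,
\]
and $\kod(S,\tilde C)=-\infty$ means that they are all zero. By Lemma \ref{lem:plane} they do not depend on the resolution. Adding the effective divisor $(m-n)\tilde C$ shows that
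\begin{equation}\label{eq:pluri}
\ad_{n,m}(C)\ne\emptyset\ \Longrightarrow\ P_m(S,\tilde C)>0.
\end{equation}

\begin{lemma}\label{lem:kod}
If $C$ is Cr-contractible, then $\kod(S,\tilde C)=-\infty$.
\end{lemma}

\begin{proof}
Let $\gamma$ contract $C$, and choose the resolution $f$ so that $\gamma\circ f$ is a morphism. The pull-back $N$ of a line by $\gamma\circ f$ is nef, with $N\cdot\tilde C=0$ and $N\cdot K_S=-3$. Hence no positive multiple of $\tilde C+K_S$ is linearly equivalent to an effective divisor.
\end{proof}

\section{Adjoints and contractibility of unions of lines}\label{S:proof}

\subsection{The case $\mu\le d-4$}

\begin{prop}\label{prop:count}
If $d\ge12$ and $\mu\le d-4$, then $\ad_2(C)$ or $\ad_4(C)$ is non-empty.
\end{prop}

\begin{proof}
If $\mu\le4$, then by Lemma \ref{lem:plane} every curve of degree $d-12$ belongs to $\ad_4(C)$. So assume $5\le\mu\le d-4$, and set $b=\sum_Q(\mu_Q-1)$.

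The system $\ad_2(C)$ consists of the curves of degree $d-6$ with multiplicity at least $\mu_Q-2$ at each singular point $Q$. Forms of degree $d-6$ have $\binom{d-4}2$ coefficients, on which $Q$ imposes at most $\binom{\mu_Q-1}2=\binom{\mu_Q}2-(\mu_Q-1)$ linear conditions. By \eqref{eq:pairs},
\begin{equation}\label{eq:count}
\dim\ad_2(C)\ \ge\ \binom{d-4}2-1-\binom d2+b\ =\ b-4d+9.
\end{equation}
The point $O$ contributes $\mu-1$ to $b$. By \eqref{eq:line}, on each of the $\mu$ lines of $C$ through $O$ the points other than $O$ contribute $d-\mu$. Therefore $b\ge\mu-1+\mu(d-\mu)$, and
\[
\dim\ad_2(C)\ \ge\ \mu(d+1-\mu)-4d+8\ =\ (d-12)+(\mu-5)(d-4-\mu)\ \ge\ 0.\qedhere
\]
\end{proof}

\subsection{The case $\mu\ge d-3$}

\begin{lemma}\label{lem:vanish}
If $\mu\ge d-3$, then $\ad_m(C)=\emptyset$ for all $m\ge1$.
\end{lemma}

\begin{proof}
A curve in $\ad_1(C)$ has degree $d-3$, so by \eqref{eq:line} and B\'ezout's theorem it contains all $d$ lines of $C$, which is absurd. For $m\ge2$, a curve in $\ad_m(C)$ would have at $O$ multiplicity at least $\mu-m\ge d-3-m$, which exceeds its degree $d-3m$.
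\end{proof}

\subsubsection{The subcase $\mu=d-3$}
Here we exhibit a curve which obstructs contractibility.

\begin{prop}\label{prop:curve}
If $d\ge12$ and $\mu=d-3$, then $\ad_{2,3}(C)\ne\emptyset$.
\end{prop}

\begin{proof}
Write $C=A+L_1+L_2+L_3$, where $A$ is the sum of the $d-3$ components through $O$. Let $M_{ij}$ be the line joining $O$ to $L_i\cap L_j$ and let $M$ be any line through $O$; these lines may coincide or be components of $A$. The curve
\[
D=A+2(M_{12}+M_{13}+M_{23})+(d-12)M
\]
has degree $2d-9$, and multiplicity $2d-9=2\mu-3$ at $O$. Let $Q\ne O$ be a singular point of $C$, lying on $a\le1$ components of $A$ and on $k$ of the lines $L_i$. Then $\mu_Q=a+k$, and $Q=L_i\cap L_j$ for $\binom k2$ pairs $i<j$. Hence
\[
\mult_Q(D)\ \ge\ a+k(k-1)\ =\ (2\mu_Q-3)+(k-1)(k-2)+(1-a)\ \ge\ 2\mu_Q-3.
\]
By Lemma \ref{lem:plane}, $D\in\ad_{2,3}(C)$.
\end{proof}

\subsubsection{The subcase $\mu\ge d-2$}
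Here we exhibit a map which contracts all the lines simultaneously.

\begin{prop}\label{prop:map}
If $\mu\ge d-2$, then $C$ is Cr-contractible.
\end{prop}

\begin{proof}
After adding lines to $C$ if necessary, we may assume that exactly two components $L_1,L_2$ miss $O$. Take as line at infinity a line through $O$ not contained in $C$, and choose affine coordinates $x,y$ in which the other lines through $O$ are vertical. Then $C$ has equation $p(x)\ell_1\ell_2=0$, where $\ell_i=y-a_ix-b_i$ defines $L_i$. Consider the rational map $\gamma\colon(x,y)\mapsto(u,v)$ given by
\[
u=\frac{p(x)\ell_1}{p(x)\ell_1+\ell_2},\qquad v=x\,u(1-u).
\]
The field $\C(u,v)$ contains
\[
x=\frac{v}{u(1-u)}\qquad\text{and}\qquad\frac{\ell_1}{\ell_2}=\frac{u}{(1-u)\,p(x)}.
\]
Since $\ell_1/\ell_2$ is a non-constant fractional linear function of $y$ over $\C(x)$, it also contains $y$. So $\gamma$ is a Cremona transformation.

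At a general point of any component of $C$, exactly one of $p(x)\ell_1$ and $\ell_2$ vanishes. There $\gamma$ is defined, $u\in\{0,1\}$ and $v=0$. Thus $\gamma$ contracts $L_2$ to the point $(1,0)$ and every other component to $(0,0)$.
\end{proof}

\subsection{The classification}
We can now prove Theorem \ref{thm:main} in its precise form.

\begin{theorem}\label{thm:precise}
Suppose that $C$ consists of $d\ge12$ distinct lines. The systems $\ad_m(C)$, $m\ge1$, all vanish if and only if $\mu\ge d-3$, that is, if and only if the type of $C$ is one of
\begin{gather}
(d;d),\qquad(d;d-1,2^{d-1}),\qquad(d;d-2,3^j,2^{2d-3-3j})\quad(j=0,1),\label{eq:good}\\
(d;d-3,4,2^{3(d-4)}),\qquad(d;d-3,3^j,2^{3(d-2-j)})\quad(j=0,1,2,3).\label{eq:bad}
\end{gather}
For the types \eqref{eq:bad} one has $P_3(S,\tilde C)>0$. Moreover, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $C$ is Cr-contractible;
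\item $\kod(S,\tilde C)=-\infty$;
\item $\mu\ge d-2$, that is, the type of $C$ appears in \eqref{eq:good}.
\end{enumerate}
\end{theorem}

\begin{proof}
The first equivalence is Proposition \ref{prop:count} together with Lemma \ref{lem:vanish}. If $\mu=d-3$, then $P_3(S,\tilde C)>0$ by Proposition \ref{prop:curve} and \eqref{eq:pluri}. Lemma \ref{lem:kod} gives $(a)\Rightarrow(b)$. If $(b)$ holds, all the systems $\ad_{n,m}(C)$ vanish by \eqref{eq:pluri}, so Propositions \ref{prop:count} and \ref{prop:curve} give $(c)$. Proposition \ref{prop:map} gives $(c)\Rightarrow(a)$.

It remains to list the types with $\mu\ge d-3$. A point $Q\ne O$ with $\mu_Q\ge3$ lies on at most one component through $O$, hence on at least two of the other $d-\mu$. If $d-\mu\le1$ there is no such point. If $d-\mu=2$ there is at most one, and it is triple. If $d-\mu=3$ and the three lines missing $O$ are concurrent, there is exactly one, of multiplicity $3$ or $4$; if they form a triangle, there are at most three, all triple. In each case \eqref{eq:pairs} determines the number of double points.
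\end{proof}

We end with two complements, neither of which was used above.

\begin{remark}
The bound $d\ge12$ in Theorem \ref{thm:main}(i) is sharp. Take four general lines, the six lines joining their intersection points to a general point $O$, and one more general line through $O$. Then $d=11$ and $\mu=7=d-4$. The system $\ad_1(C)$ vanishes as in Lemma \ref{lem:vanish}, and $\ad_m(C)$ vanishes for $m\ge3$ because $7-m>11-3m$. A curve in $\ad_2(C)$ would consist of five lines through $O$ and contain the six triple points of $C$, which lie on six different lines through $O$. So all adjoints vanish.
\end{remark}

\begin{remark}
It is observed in \cite[\S1]{CC} that, for $d\ge12$, the vanishing of the first two adjoints implies that of all the others. This too follows from \eqref{eq:count}. By Lemma \ref{lem:vanish} and the proof of Proposition \ref{prop:count}, it suffices to check that $\ad_2(C)\ne\emptyset$ when $\mu\le4$. Let $t_r$ be the number of $r$-fold points of $C$. Hirzebruch's inequality \cite{Hi} states that $t_2+t_3\ge d+\sum_{r\ge5}(r-4)t_r$ for $d\ge6$ complex lines with $\mu\le d-3$. If $\mu\le4$, this and \eqref{eq:pairs} give
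\[
2b=2t_2+4t_3+6t_4=\binom d2+t_2+t_3\ge\binom{d+1}2,
\]
whence $\dim\ad_2(C)\ge(d-3)(d-12)/4\ge0$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BH}
\textsc{Blanc, J\'er\'emy, and Hed\'en, Isac}:
\textit{The group of Cremona transformations generated by linear maps and the standard involution},
arXiv:1405.2746.

\bibitem{CC}
\textsc{Calabri, Alberto, and Ciliberto, Ciro}:
\textit{On the Cremona contractibility of unions of lines in the plane},
Kyoto J. Math. \textbf{57} (2017), no.~1, 55--78; arXiv:1503.05850.

\bibitem{CC2}
\textsc{Calabri, Alberto, and Ciliberto, Ciro}:
\textit{Contractible curves on a rational surface},
arXiv:1611.02949.

\bibitem{CE}
\textsc{Castelnuovo, Guido, and Enriques, Federigo}:
\textit{Sulle condizioni di razionalit\`a dei piani doppi},
Rend. Circ. Mat. Palermo \textbf{14} (1900), 290--302.

\bibitem{Fe}
\textsc{Ferretti, Giovanni}:
\textit{Sulla riduzione all'ordine minimo dei sistemi lineari di curve piane irriducibili di genere $p$; in particolare per i valori 0, 1, 2 del genere},
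Rend. Circ. Mat. Palermo \textbf{16} (1902), 236--279.

\bibitem{Ha}
\textsc{Hartshorne, Robin}:
\textit{Algebraic Geometry},
Graduate Texts in Mathematics \textbf{52}, Springer, New York, 1977.

\bibitem{Hi}
\textsc{Hirzebruch, Friedrich}:
\textit{Arrangements of lines and algebraic surfaces},
in Arithmetic and Geometry, Vol.~II, Progr. Math. \textbf{36}, Birkh\"auser, Boston, 1983, 113--140.

\bibitem{Ii}
\textsc{Iitaka, Shigeru}:
\textit{Characterization of two lines on a projective plane},
in Algebraic Geometry, Lecture Notes in Math. \textbf{1016}, Springer, Berlin, 1983, 432--448.

\bibitem{KM}
\textsc{Kumar, N. Mohan, and Murthy, M. Pavaman}:
\textit{Curves with negative self-intersection on rational surfaces},
J. Math. Kyoto Univ. \textbf{22} (1982/83), no.~4, 767--777.

\end{thebibliography}
\end{document}
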